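# The light cone of a massless particle in an arbitrary potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $H=|p|+V$ on $L^2(\mathbb R^n)$, the probability of finding the particle in $|x|>Rt$ tends to zero for every $R>1$, every state and every locally bounded potential. For $n\ge2$ this is optimal: given $\rho(t)=o(t)$, a generic smooth potential sends a fixed fraction of every state beyond $|x|=t+\rho(t)$ at arbitrarily late times. For short-range potentials in $\mathbb R^3$ without a zero eigenvalue, we find the exact asymptotics of the probability, which is of order $t^{-3}$. We also prove the sharp minimal velocity bound for potentials that are $o(1/|x|)$.

## Section 0. Introduction

Write $F(\cdots)$ for the characteristic function of the indicated set, $p=-i\nabla$, $\hat p=p/|p|$ and $\|u\|_s=\|\langle x\rangle^su\|$. Consider
$$\psi(t)=e^{-itH}\psi,\qquad H=|p|+V(x)\quad\text{on }L^2(\mathbb R^n),\qquad t\ge0.\tag{0.1}$$
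The classical speed is $1$, but wave functions leave the light cone instantly [Heg]. A *maximal velocity bound* says that this leakage disappears at large times:
$$\|F(|x|>Rt)\psi(t)\|\to0\qquad(t\to\infty).\tag{0.2}$$

Such bounds are well understood for regular dispersion relations [APSS, SWu]. For $\sqrt{p^2+m^2}$ with $m>0$ they hold with exponential tails, even for time-dependent potentials [BFG]. These arguments do not apply to the singular symbol $|\xi|$.

Soffer [Sof] obtained (0.2) for $n=3$ and $R>1$, without a rate, under these assumptions:

- $V$, $x\cdot\nabla V$ and $\langle x\rangle\Delta V$ decay faster than $|x|^{-2}$;
- zero is neither an eigenvalue nor a resonance;
- $\psi$ has bounded energy and $\|\psi\|_{1+\varepsilon}<\infty$.

Ishida and Merz [IM] allow a subcritical Hardy term and bounded potentials with any power decay. For $|p|$ they need $n\ge5$, energies away from zero, and $R$ large. For short-range $V$, the bare limit (0.2) is also accessible by scattering theory [BN, RU]. See [CL] for $V=0$, [BFSig] for photons in QED, and [HSS, Ish] for minimal velocity bounds.

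We assume only that $H$ is self-adjoint and that $V$ commutes with functions of $x$, in the sense that
$$\langle Hu,fv\rangle-\langle fu,Hv\rangle=\langle u,[|p|,f]v\rangle\qquad(u,v\in D(H),\ f\in C_c^\infty\text{ real}).\tag{0.3}$$
This holds for every real $V\in L^\infty_{\rm loc}$ (Lemma 2.1). It also holds for form sums in which $V_+\in L^1_{\rm loc}$ and $V_-$ has relative form bound less than $1$, since $f$ preserves the form domain. Let $\mu_\psi$ be the spectral measure of $\psi$, and put $\omega_\psi(\varepsilon)=\sup_E\mu_\psi([E,E+\varepsilon])$.

**Theorem 1.** *Let $n\ge1$ and assume (0.3). Then (0.2) holds for all $\psi\in L^2$ and all $R>1$. Moreover, there are $C,N$, depending only on $n$, such that for $0<\rho\le t$,*
$$\sup_{0\le s\le t}\|F(|x|>s+2\rho)\psi(s)\|^2\le C\|F(|x|>\rho)\psi\|^2+C(t/\rho)^N\omega_\psi(1/t).\tag{0.4}$$

So every state stays within $o(t)$ of the light cone. No fixed sublinear function can replace this $o(t)$.

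**Theorem 2.** *Let $n\ge2$ and $0\le\rho(t)=o(t)$. For a dense $G_\delta$ set of $V\in C^\infty(\mathbb R^n;\mathbb R)$,*
$$\limsup_{t\to\infty}\|F(|x|>t+\rho(t))\psi(t)\|\ge\tfrac14\|\psi\|\qquad\text{for all }\psi\in L^2 .$$

For a class of potentials containing that of [Sof], we obtain the sharp rate. Put $k_t(x)=it\,\pi^{-2}(|x|^2-t^2)^{-2}$.

**Theorem 3.** *Let $n=3$ and $|V|\le C\langle x\rangle^{-\alpha}$ with $\alpha>1$. Assume that $0$ is not an eigenvalue of $H$. Uniformly in $t\ge0$ and $\rho\ge1$:*

*(a) If $0\le s<3/2$, then $\|F(|x|>t+\rho)\psi(t)\|\le C_s\rho^{-s}\|\psi\|_s$.*

*(b) If $s>3/2$, then for some $\varepsilon>0$,*
$$\|F(|x|>t+\rho)(\psi(t)-\kappa k_t)\|\le C_s\rho^{-3/2-\varepsilon}\|\psi\|_s,\qquad \kappa=\int(\psi-VH^{-1}\psi)\,dx .$$
*The functional $\psi\mapsto\kappa$ is not identically zero. In particular, for $R>1$,*
$$\lim_{t\to\infty}t^3\|F(|x|>Rt)\psi(t)\|^2=\frac{4|\kappa|^2}{\pi^3}\int_R^\infty\frac{r^2\,dr}{(r^2-1)^4}.$$

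**Theorem 4.** *Let $n\ge1$ and $V=V_1+V_2$, with $V_1,V_2$ real and bounded and $V_2\in C^1$. Suppose that $|x||V_1|+|V_2|+|x\cdot\nabla V_2|\to0$ at infinity. Then $\|F(|x|<\theta t)\psi(t)\|\to0$ for every $\theta<1$ and every $\psi$ in the continuous subspace of $H$.*

We do not know whether Theorem 2 has an analogue for $n=1$ or for bounded potentials.

The proof of Theorem 1 uses no localization in energy. On the time scale $t$, the singularity of $|\xi|$ matters only where $|x|\lesssim t$ and $|p|\lesssim1/t$. The volume of this region of phase space is independent of $t$. Its contribution to the Heisenberg derivative is therefore of trace class, with a uniform bound. The uniform Wiener estimate of Strichartz and Last [Str, La] controls such terms for any self-adjoint operator.

Section 1 contains this argument, and Section 2 the lemmas it uses. Theorems 1 and 3 are proved in Section 3, Theorem 4 in Section 4, and Theorem 2 in Section 5.

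## Section 1. Propagation Estimates

We first prove (0.4) at $t=1$.

**Proposition 1.1.** *Assume (0.3) and $0<\rho\le1$. Put $M(\theta)=\sup_{0\le s\le1}\|F(|x|>s+\theta)\psi(s)\|^2$. Then*
$$M(2\rho)\le2\|F(|x|>\rho)\psi\|^2+C\rho^{-N}\omega_\psi(1).$$

We use moving cutoffs as propagation observables, as in [APSS]. Fix a real $h\in C_c^\infty((\frac13,\frac23))$ with $\int h^2=1$. For $\rho\le\theta<\theta+d\le2\rho$ and $0\le s\le1$, set
$$f_s=\int_{-\infty}^{(|x|-s-\theta)/d}h^2,\qquad g_s=d^{-1/2}h\Big(\frac{|x|-s-\theta}d\Big),\qquad E_s=F(|x|>s+\theta).$$
Then $1-f_s\in C_c^\infty$ and $F(|x|>s+\theta+d)\le f_s\le E_s$. Also $\partial_sf_s=-g_s^2$ and $\nabla f_s=g_s^2\hat x$, where $\hat x=x/|x|$.

**Lemma 1.2.** *There is a $C^1$ family of self-adjoint trace class operators $Z_s$ such that*
$$i[|p|,f_s]+\partial_sf_s\le\tfrac12E_s+Z_s,\qquad\|Z_s\|_{\rm tr}+\|\partial_sZ_s\|_{\rm tr}\le Cd^{-N}.$$

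*Proof.* Split $|p|=\tau_\delta(p)+\sigma_\delta(p)$ as in Lemma 2.2, with $\delta\le d/3$. Put
$$B_s=i[\tau_\delta(p),f_s]-\operatorname{Re}\big(g_s\hat x\cdot\nabla\tau_\delta(p)\,g_s\big).$$
The kernel of $\tau_\delta(p)$ has range $\delta$, so $B_s=E_sB_sE_s$.

The functions $1-f_s$ and $g_s$ are supported in $|x|\le3$, and their derivatives are bounded by powers of $1/d$. Since $\|\nabla^2\tau_\delta\|_\infty\le C\delta$, (2.1) gives $\|B_s\|\le C\delta d^{-N_0}$ with $N_0=N_0(n)\ge1$. Choose $\delta=cd^{N_0}$ so that $\|B_s\|\le\frac12$.

Now
$$i[|p|,f_s]=\operatorname{Re}(g_s\hat x\cdot\hat p\,g_s)+B_s+Z_s,$$
where
$$Z_s=i[\sigma_\delta(p),f_s-1]-\operatorname{Re}\big(g_s\hat x\cdot\nabla\sigma_\delta(p)g_s\big).$$
By Cauchy–Schwarz, $\operatorname{Re}(g_s\hat x\cdot\hat p\,g_s)\le g_s^2=-\partial_sf_s$. The trace bounds follow from Lemma 2.2 and the inequality $\|a(x)b(p)\|_{\rm tr}\le C\|a\|_n\|b\|_n$ [RS, Theorem XI.21]. ∎

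*Proof of Proposition 1.1.* Integrate the inequality of Lemma 1.2 in the state $\psi(s)$. By (0.3) this is justified for $\psi\in D(H)$, and the integrated inequality extends to $L^2$. Lemma 2.3 then gives
$$M(\theta+d)\le\|F(|x|>\rho)\psi\|^2+\tfrac12M(\theta)+Cd^{-N}\omega_\psi(1).$$
We iterate as in [GG]. Choose $q<1$ with $q^{-N}<2$. Take $\theta+d=\rho(1+q^k)$ and $\theta=\rho(1+q^{k+1})$ for $k=0,1,\dots$. Since $M\le\|\psi\|^2$ and $\sum(2q^N)^{-k}<\infty$, the claim follows. ∎

## Section 2. Auxiliary Identities and Inequalities

The identity $q(p)e^{ikx}=e^{ikx}q(p+k)$ and Taylor's formula give, for $f\in C_c^\infty$,
$$\begin{aligned}\|[q(p),f]\|&\le C\|\nabla q\|_\infty\||k|\hat f\|_{L^1},\\ \|i[q(p),f]-\nabla f\cdot\nabla q(p)\|&\le C\|\nabla^2q\|_\infty\||k|^2\hat f\|_{L^1}.\end{aligned}\tag{2.1}$$
Since $0\le|\xi+k|-|\xi|-k\cdot\xi/|\xi|\le|k|^2/(2|\xi|)$, we also have
$$\|(i[|p|,f]-\nabla f\cdot\hat p)|p|\|\le C\||k|^2\hat f\|_{L^1}.\tag{2.2}$$

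**Lemma 2.1.** *For real $V\in L^\infty_{\rm loc}$, the operator $|p|+V$ is essentially self-adjoint on $C_c^\infty$ and satisfies (0.3). If such potentials converge in $L^2_{\rm loc}$ to such a potential, the unitary groups converge strongly.*

*Proof.* Let $u\in L^2$ solve $(|p|+V\pm i)u=0$ in distributions. Let $\chi_L=\chi(x/L)$, where $\chi\in C_c^\infty$ is real and equals $1$ near $0$. Then $\chi_Lu\in H^1$ and $(|p|+V\pm i)\chi_Lu=[|p|,\chi_L]u$. Pairing with $\chi_Lu$ and taking imaginary parts gives $\|\chi_Lu\|\le C\|u\|/L$. Hence $u=0$. The other assertions follow because $C_c^\infty$ is a common core. ∎

**Lemma 2.2.** *One can write $|\xi|=\tau(\xi)+\sigma(\xi)$, with $\tau,\sigma$ real, so that:*

- *$\tau$ is smooth, and $\nabla\tau$, $\nabla^2\tau$ are bounded;*
- *the convolution kernel of $\tau(p)$ is supported in the unit ball;*
- *$|\sigma(\xi)|/|\xi|+|\nabla\sigma(\xi)|\le C_k\langle\xi\rangle^{-k}$ for all $k$.*

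*We write $\tau_\delta(\xi)=\delta^{-1}\tau(\delta\xi)$ and $\sigma_\delta(\xi)=\delta^{-1}\sigma(\delta\xi)$.*

*Proof.* Take a radial $\varphi$ with $\int\varphi=1$ whose Fourier transform is smooth, nonnegative, supported in the unit ball and constant near $0$. Put $\tau_0=|\cdot|*\varphi$ and $\tau=\tau_0-\tau_0(0)\varphi/\varphi(0)$. The first two properties are immediate. Also $\sigma$ is Lipschitz and $\sigma(0)=0$. All higher moments of $\varphi$ vanish, so Taylor expansion of $|\xi-\eta|$ and its gradient in $|\eta|\le|\xi|/2$ gives the decay. ∎

**Lemma 2.3** (cf. [Str, La]). *For any self-adjoint $H$ and any $C^1$ family of trace class operators,*
$$\int_0^1|\langle\psi(s),Z_s\psi(s)\rangle|\,ds\le C\omega_\psi(1)\sup_s\big(\|Z_s\|_{\rm tr}+\|\partial_sZ_s\|_{\rm tr}\big).$$

*Proof.* For $\phi\in L^2$ we have $\langle\phi,\psi(s)\rangle=\int e^{-is\lambda}v\,d\mu_\psi$ with $\|v\|_{L^2(\mu_\psi)}\le\|\phi\|$. Insert the weight $e^{1-s^2}$, integrate over $\mathbb R$, and use Schur's test:
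$$\int_0^1|\langle\phi,\psi(s)\rangle|^2ds\le C\iint e^{-(\lambda-\lambda')^2/4}|v(\lambda)v(\lambda')|\,d\mu_\psi\,d\mu_\psi\le C\omega_\psi(1)\|\phi\|^2 .$$
The singular value expansion now proves the lemma for constant $Z$. In general, write $Z_s=Z_0+\int_0^s\partial_uZ_u\,du$. ∎

In the next two lemmas $n=3$. We use the Stein–Weiss inequality [StW]:
$$\||x|^\theta|p|^{-s}u\|\le C\||x|^{\theta+s}u\|\qquad(\theta,s\ge0,\ \theta+s<3/2).\tag{2.3}$$

**Lemma 2.4.** *(a) If $\operatorname{dist}(\Sigma,\operatorname{supp}u)>t+\delta$, then for integers $j\ge0$ and $0\le s<3/2$,*
$$\|1_\Sigma|p|^je^{-it|p|}u\|\le C\delta^{-j-s}\|u\|_s .$$

*(b) Let $X=F(|x|>t+\rho)$. Then*
$$\|Xe^{-it|p|}u\|\le C\rho^{-s}\|u\|_s\qquad(0\le s<3/2),$$
$$\Big\|X\Big(e^{-it|p|}u-k_t\!\int\! u\Big)\Big\|\le C\rho^{-s}\|u\|_s\qquad(3/2<s<5/2).$$

*Proof.* The operators $\cos t|p|$ and $|p|^{-1}\sin t|p|$ have range $t$, and $\tau_\delta(p)$ has range $\delta$. Hence, on $\Sigma$,
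$$e^{-it|p|}u=-i\,m(\delta p)\sin(t|p|)\,u,\qquad m(\xi)=\sigma(\xi)/|\xi| .\tag{2.4}$$
Differentiate in $t$ and use (2.3). This proves (a).

For (b), let $u_1=F(|x|\le\rho/2)u$, so that $\|u-u_1\|\le C\rho^{-s}\|u\|_s$. The first bound follows from (a) with $\delta=\rho/4$.

Continuation of the Poisson kernel shows that $e^{-it|p|}\delta_0=k_t$ for $|x|>t$. So (2.4) gives $\|Xk_t\|\le C\rho^{-3/2}$. Also $|\int(u-u_1)|\le C\rho^{3/2-s}\|u\|_s$. Finally, apply (2.4) to $u_1-\delta_0\int u_1$, whose Fourier transform is bounded by $C|\xi|\rho^{5/2-s}\|u\|_s$. ∎

**Lemma 2.5.** *Under the hypotheses of Theorem 3,*
$$\|H^{-1}\psi\|_\theta\le C\|\psi\|_{1+\theta},\qquad\|(1+i\rho H)^{-1}\psi\|\le C\rho^{-\theta}\|\psi\|_\theta\qquad(0\le\theta<\tfrac12).$$

*Proof.* Work in the space normed by $\|\cdot\|_\theta$. By (2.3) and $\alpha>1$, the operator $|p|^{-1}V$ is the norm limit of its truncations to balls. These have weakly singular kernels, so $|p|^{-1}V$ is compact.

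A null vector of $1+|p|^{-1}V$ lies in $H^1$ and is annihilated by $H$, so it vanishes. Thus $H^{-1}\psi=(1+|p|^{-1}V)^{-1}|p|^{-1}\psi$ obeys the first bound. Taking $\theta=0$ there gives the second bound with exponent $1$. Interpolate with exponent $0$. ∎

The absence of zero resonances in three dimensions, implicit in this lemma, was observed in [RU].

## Section 3. Maximal velocity bound

**Proof of Theorem 1.** Conjugate $tH$ by the dilation $x\mapsto tx$. The resulting operator again satisfies (0.3), and Proposition 1.1 for it is (0.4).

If $\mu_\psi$ has no atoms, then $\omega_\psi(1/t)\to0$. Taking $\rho=t\min(1,(R-1)/2)$ gives (0.2). For eigenvectors (0.2) is trivial. The vectors satisfying (0.2) form a closed subspace, which is therefore all of $L^2$. ∎

**Proof of Theorem 3.** We may assume $1<\alpha<3/2$. Put $X=F(|x|>t+\rho)$ and $m(\rho)=\sup_{t\ge0}\|X\psi(t)\|$.

Let $\chi$ be smooth, equal to $1$ on $(-\infty,\frac14]$ and to $0$ on $[\frac12,\infty)$. For $0\le u\le t$ define
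$$\chi_u=\chi\Big(\frac{|x|-u}\rho\Big),\qquad A(u)=Xe^{-i(t-u)|p|}\chi_uV.$$
Then $A(t)=0$, and
$$\|\partial_u^jA(u)\|\le C_j\rho^{-j}(\rho+u)^{-\alpha}.\tag{3.1}$$
To see this, note that each derivative produces a factor $|p|$ or falls on $\chi_u$. Split the function acted on at $|x|=(\rho+u)/4$.

- On the outer part, $|V|\le C(\rho+u)^{-\alpha}$. Use Lemma 2.4(a) with $\delta=\rho/4$ and $s=0$.
- On the inner part, use it with $\delta=(\rho+u)/2$ and $s=\alpha$.

Since $\|(1-\chi_u)V\psi(u)\|\le C(\rho+u)^{-\alpha}m(\rho/4)$, Duhamel's formula gives
$$X\psi(t)=Xe^{-it|p|}\psi-i\int_0^tA(u)\psi(u)\,du+O\big(\rho^{1-\alpha}m(\rho/4)\big).$$

Let $0\le\theta<\frac12$, $\phi=H^{-1}\psi$ and $\phi_1=(1+i\rho H)^{-1}\phi$. Then $\psi(u)=i\partial_u\phi(u)$ and $\phi(u)=(1-\rho\partial_u)\phi_1(u)$. Integration by parts gives
$$-i\int_0^tA(u)\psi(u)\,du=-A(0)\phi-\int_0^tA'(u)(1-\rho\partial_u)\phi_1(u)\,du .$$
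Integrate by parts once more and use (3.1) and Lemma 2.5. The last integral is bounded by
$$C\rho^{-\alpha}\|\phi_1\|\le C\rho^{-\alpha-\theta}\|\psi\|_{1+\theta}.$$
Removing $\chi_0$ from $A(0)\phi$ costs the same amount, because $\|V\phi\|_{\alpha+\theta}\le C\|\psi\|_{1+\theta}$. Therefore
$$\|X\psi(t)-Xe^{-it|p|}(\psi-V\phi)\|\le C\rho^{-\alpha-\theta}\|\psi\|_{1+\theta}+C\rho^{1-\alpha}m(\rho/4).\tag{3.2}$$

Let $s=1+\theta$. For large $\rho$, (3.2) and Lemma 2.4(b) yield
$$\rho^sm(\rho)\le C\|\psi\|_s+\tfrac12(\rho/4)^sm(\rho/4).$$
Since $m\le\|\psi\|$, induction proves (a) for $1\le s<3/2$. Interpolation with $s=0$ gives the rest of (a).

For (b), choose $\theta$ with $3/2<s':=\alpha+\theta\le s$. By (a), the right side of (3.2) is at most $C\rho^{-s'}\|\psi\|_s$. Now apply the second bound of Lemma 2.4(b) to $\psi-V\phi$, with exponent $s'$.

Finally, if $f\in C_c^\infty$ and $\psi=f+V|p|^{-1}f$, then $\|\psi\|_{s'}<\infty$ and $\kappa=\int f$. As $\kappa$ is continuous in $\|\cdot\|_{s'}$, it does not vanish identically on $C_c^\infty$. ∎

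## Section 4. Minimal velocity bounds

We combine Theorem 1 with a virial argument, in the spirit of Enss [En].

**Proof of Theorem 4.** The essential spectrum of $H$ is $[0,\infty)$. So it suffices to treat a vector $\phi$ in the continuous subspace with compact spectral support in $(0,\infty)$. Put $\psi=H^{-1/2}\phi$.

Let $\chi\in C_c^\infty$, with $0\le\chi\le1$ and $\chi=1$ on $|x|\le2$. Define
$$Y=\chi(x/T)\,x/T,\qquad a(t)=\operatorname{Re}\langle Y\psi(t),p\psi(t)\rangle,\qquad W=\langle x\rangle|V_1|+|V_2|+|x\cdot\nabla V_2|.$$
We differentiate $a$. For the commutator with $|p|$ use (2.2), noting that $T\nabla Y$ is the identity on $|x|\le2T$. The two terms of the commutator with $V_1$ are estimated separately. This gives
$$Ta'(t)=\langle\psi,H\psi\rangle+O\big(T^{-1}+\|F(|x|>2T)\psi(t)\|+\|W\psi(t)\|\big).$$
By (0.4), the second error tends to zero uniformly for $0\le t\le T$. The time average of the third tends to zero by the RAGE theorem, since $W(H+i)^{-1}$ is compact. Also $a(0)\to0$. Hence $a(T)\to\langle\psi,H\psi\rangle=\|\phi\|^2$.

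Put $G=Y\cdot\hat p$. As $T\to\infty$, the operators $[|p|,G]$, $VG$ and $GV(H+i)^{-1}$ tend to zero in norm. For the last one, use that $G\to0$ strongly and $V(H+i)^{-1}$ is compact. Thus $[(H\pm i)^{-1},G]\to0$, and so $[g(H),G]\to0$ for every $g\in C_0(\mathbb R)$. It follows that
$$a(T)=\operatorname{Re}\langle\psi(T),GH\psi(T)\rangle+o(1)=\operatorname{Re}\langle\phi(T),G\phi(T)\rangle+o(1).$$
Therefore $\liminf\|Y\phi(T)\|\ge\|\phi\|$.

On the other hand, Theorem 1 gives, for every $R>1$,
$$\|Y\phi(T)\|^2\le R^2\|\phi\|^2-(R^2-\theta^2)\|F(|x|<\theta T)\phi(T)\|^2+o(1).$$
Let $T\to\infty$ and then $R\downarrow1$. ∎

## Section 5. Optimality of the maximal velocity bound

Let $n\ge2$. We trap the state in a ball and let each eigenfunction leak slowly into its own beam. Each beam then crosses a rapidly oscillating potential. This separates the positive and negative frequencies of its envelope, which creates a tail ahead of the front.

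For a bounded open set $O$ and a bounded real potential on $O$, let $H_O$ be the operator defined by the form of $|p|+V$ on $\{u\in H^{1/2}:u=0\text{ off }O\}$. It has compact resolvent.

**Proposition 5.1.** *Let $\Omega$ be a ball with a bounded real potential. Let $\phi_1,\dots,\phi_m$ be real normalized eigenfunctions of $H_\Omega$ with distinct simple eigenvalues $E_j$, and let $c<\frac14$. There are $T,\delta>0$ with the following property. For every large $r$, there are a bounded open set $\mathcal B$ at positive distance from $\Omega$ and a bounded extension of the potential to $O=\Omega\cup\mathcal B$ such that*
$$\|F(|x|>(T+\delta)r)e^{-iTrH_O}\psi\|\ge c\|\psi\|\qquad\text{for }\psi\in\operatorname{span}(\phi_j).$$

**Proof of Theorem 2.** We use a Baire argument, as in [Si2]. For $0\ne\psi\in C_c^\infty$ and $k\in\mathbb N$, let $U(\psi,k)$ be the set of smooth $V$ such that
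$$\|F(|x|>t+\rho(t))\psi(t)\|>(\tfrac14-\tfrac1k)\|\psi\|\quad\text{for some }t>k .$$
This set is open by Lemma 2.1.

To see that it is dense, fix $V$ and an arbitrarily large ball $\Omega\supset\operatorname{supp}\psi$. Choose $m$ so that $\psi$ is close to the span of the first $m$ eigenfunctions of $H_\Omega$, with a gap above the $m$-th eigenvalue.

An arbitrarily small perturbation in $C_c^\infty(\Omega)$ makes these eigenvalues simple. Indeed, if no perturbation split a multiple eigenvalue to first order, two real orthonormal eigenfunctions would satisfy $\phi^2=\phi'^2$ and $\phi\phi'=0$, which is impossible.

Apply Proposition 5.1 with $r$ so large that $Tr>k$ and $\rho(Tr)<\delta r$. Extend the potential by a constant $M$ outside $O$. By monotone convergence of forms [Si1], the evolution of $\psi$ converges to $e^{-itH_O}\psi$ as $M\to\infty$. Finally, smooth the potential outside $\Omega$, using Lemma 2.1. This proves density.

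The intersection of the sets $U(\psi,k)$, over all $k$ and an $L^2$-dense countable set of $\psi$, is the required $G_\delta$. ∎

The rest of this section proves Proposition 5.1.

### The rays

Outside $\overline\Omega$, the function
$$g_j(x)=(|p|\phi_j)(x)=-c_n\int|x-x'|^{-n-1}\phi_j(x')\,dx'$$
is real analytic. It is not identically zero. Otherwise $\hat\phi_j$ and $|\xi|\hat\phi_j$ would both be real analytic, and restriction to lines through $0$ would give $\hat\phi_j=0$.

So there is a line parallel to the $x_1$-axis that misses $\overline\Omega$ and on which no $g_j$ vanishes identically. Translate it to the $x_1$-axis. This changes $|x|$ by a bounded amount, which is absorbed by decreasing $\delta$. Write $x=(x_1,y)$.

Each $g_j(s,0)$ is asymptotic to a nonzero multiple of a power of $1/s$ as $s\to\infty$. Since the $E_j$ are distinct, the functions $e^{-iE_js}g_j(s,0)$ are linearly independent on $\mathbb R$. By analyticity they are independent on every interval.

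Let $\chi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Put
$$S=x_1+\chi(x_1)(|x|-x_1),\qquad\nu=\nabla S/|\nabla S|,\qquad P=-i(\nu\cdot\nabla+\tfrac12\operatorname{div}\nu).$$
We have $\partial_1S>0$, and the axis is an integral curve of $\nu$. Let $x(s,y)$ be the integral curve with $x(0,y)=(0,y)$.

For a small ball $Y\ni0$, these curves map $\mathbb R\times Y$ diffeomorphically onto an open set $\mathcal T$ at positive distance from $\Omega$. For $s\le1$ we have $x(s,y)=(s,y)$. For $s\ge3$ the curves are radial and $|x|=s+O(1)$.

Multiplication by the square root of the Jacobian identifies $L^2(\mathcal T)$ with $L^2(\mathbb R\times Y)$ and turns $P$ into $-i\partial_s$. We use this identification whenever a wave function is written in the variables $(s,y)$.

### The effective equations

Let $\beta\in C_c^\infty(\mathcal T)$ with $|\beta|<1$, and put $\gamma=\beta/(1+|\beta|^2)$. A *trial state* on $I=[t_0,t_1]$ is a triple $(\phi,a,b)$ with $\phi\in C^1(I;D(H_\Omega))$ and $a,b\in C_c^\infty(I\times\mathcal T)$. Set
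$$\begin{aligned}G&=|p|\phi+(|p|-P)(\beta a)+(|p|+P)(\bar\beta b)\quad\text{on }\mathcal T,\\ R_0&=(H_\Omega-i\partial_t)\phi+1_\Omega|p|(\beta a+\bar\beta b),\\ R_+&=(P-i\partial_t)a+\bar\gamma G,\qquad R_-=(-P-i\partial_t)b+\gamma G .\end{aligned}\tag{5.1}$$
The *defect* of the trial state is $\int_I(\|R_0\|+\|R_+\|+\|R_-\|)\,dt$.

For large $K$ define
$$\zeta=e^{iKS},\qquad B=\frac{\zeta+\beta}{1+\bar\beta\zeta},\qquad V_K=i\bar B\,\nu\cdot\nabla B,\qquad u_K=\phi+Ba+\bar Bb .$$
Since $|B|=1$, the function $V_K$ is real. Its leading part is a Poisson kernel. Such potentials, with Blaschke factors as eigenfunctions, are familiar from the Benjamin–Ono equation [GK].

**Lemma 5.2.** *Let $\mathcal B\subset\mathcal T$ be bounded and open, containing the supports of $\beta,a,b$. Use the potential $V_K$ on $\mathcal B$. Then*
$$\limsup_{K\to\infty}\|e^{-i(t_1-t_0)H_O}u_K(t_0)-u_K(t_1)\|$$
*is at most the defect.*

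*Proof.* For smooth $f$ with fixed compact support and integers $l\ge1$,
$$\|(|p|-P)(\zeta^lf)\|\le C(lK)^{-1}\|f\|_{C^k},$$
with a fixed $k$. This is the standard two-term expansion of a pseudodifferential operator acting on an oscillating function [Tay, Ch. VIII, §7]. Frequencies $|\xi|\le1$ and points away from $\operatorname{supp}f$ are handled by non-stationary phase.

We have
$$B=\beta+(1-|\beta|^2)\sum_{l\ge1}(-\bar\beta)^{l-1}\zeta^l,\qquad(P+V_K)(Ba)=BPa .$$
Hence, in $L^2$,
$$(|p|+V_K)(Ba)=BPa+(|p|-P)(\beta a)+O(1/K).$$
By complex conjugation,
$$(|p|+V_K)(\bar Bb)=-\bar BPb+(|p|+P)(\bar\beta b)+O(1/K).$$
Up to $O(1/K)$, the function $(H_O-i\partial_t)u_K$ therefore equals $R_0$ on $\Omega$, and equals
$$B(P-i\partial_t)a+\bar B(-P-i\partial_t)b+G\qquad\text{on }\mathcal B .$$

Next, $V_K=-K|\nabla S|\Pi+O(1)$, where $\Pi=(1-|\beta|^2)|1+\bar\beta\zeta|^{-2}$. Expanding the identity $|1-\bar\beta B|^2=(1-|\beta|^2)\Pi$ gives
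$$1-\frac{1-|\beta|^2}{1+|\beta|^2}\,\Pi=\bar\gamma B+\gamma\bar B .$$
Take $\chi_0\in C_c^\infty(\mathcal B;[0,1])$ equal to $1$ on $\operatorname{supp}\beta$, and add to $u_K$ the corrector
$$\frac{1-|\beta|^2}{1+|\beta|^2}\,\frac{\chi_0G}{K|\nabla S|}.$$
It is $O(1/K)$ in $C^1(I;H^1)$. The residual on $\mathcal B$ becomes
$$BR_++\bar BR_-+(1-\chi_0)G+O(1/K).$$
Apply Duhamel's formula, let $K\to\infty$, and then let $\chi_0$ increase to $1_{\mathcal B}$. ∎

### The filter

On $L^2(\mathbb R,du)$ let $D=-i\partial_u$, and let $\Pi_\pm$ be its positive and negative spectral projections. Define the one-dimensional defect by (5.1), with both $p$ and $P$ replaced by $D$ and with $\phi$ and $R_0$ omitted. Put
$$f_\lambda=e^{-i\lambda(|D|-D)}f=\Pi_+f+(\Pi_-f)(\cdot+2\lambda).$$

**Lemma 5.3.** *Let $f\in C_c^\infty(\mathbb R)$ and $\lambda,\eta>0$. There are $T_2>0$, a real $\beta_0\in C_c^\infty((0,\infty))$ with $|\beta_0|\le\frac12$, and $a_0,b_0\in C_c^\infty([0,T_2]\times\mathbb R)$ such that:*

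- *the one-dimensional defect is less than $\eta$;*
- *$(a_0,b_0)$ is within $\eta$ of $(f,0)$ at time $0$, and within $\eta$ of $(f_\lambda(\cdot-T_2),0)$ at time $T_2$.*

*Proof.* Take a real $\chi_1\in C_c^\infty((0,1))$ with $\int\chi_1^2=\lambda$. Put
$$A(z)=\exp\Big(-i(|D|-D)\int_0^z\chi_1^2\Big)f .$$
For small $\varepsilon$, set $T_2=\varepsilon^{-2}$, $z=\varepsilon^2t$, $\beta_0(u)=\varepsilon\chi_1(\varepsilon^2u)$, and
$$a_0=A(z)(u-t),\qquad b_0=-\varepsilon^2\chi_1(z)^2\,(\Pi_-A(z))(u-t).$$
In the variable $v=u-t$ we have $\beta_0=\varepsilon\chi_1(z+\varepsilon^2v)$. By dominated convergence, uniformly in $z$ and in $L^2$,
$$\gamma G=\varepsilon^2\chi_1(z)^2(|D|-D)A+o(\varepsilon^2).$$
Since $|D|-D=-2D\Pi_-$, both $(D-i\partial_t)a_0$ and $(-D-i\partial_t)b_0$ equal $-\varepsilon^2\chi_1^2(|D|-D)A+O(\varepsilon^4)$. So the defect tends to zero with $\varepsilon$.

Fix a small $\varepsilon$ and cut off $a_0,b_0$ at large $|u|$. This is permitted because the defect is continuous on $C^1([0,T_2];H^1)$. ∎

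For a normalized $h\in C^\infty(S^{n-1})$, define the contraction
$$(J_Lv)(x)=|x|^{-(n-1)/2}v(|x|-L)h(\hat x).$$

**Lemma 5.4.** *As $L\to\infty$, $\||p|J_Lv-J_L|D|v\|\to0$, uniformly for $v$ in bounded subsets of $C_c^\infty(\mathbb R)$.*

*Proof.* We have $p^2J_Lv=J_LD^2v+O(L^{-2})$, and $C_c^\infty$ is a core for $D^2$. Hence $q(p^2)J_L-J_Lq(D^2)\to0$ strongly for $q(z)=(1+z)^{-1}$. By the Weierstrass theorem, the same holds for all $q\in C_0([0,\infty))$. Take $q(z)=\sqrt z/(1+z)$ and apply it to $(1+D^2)v$. Uniformity follows by compactness. ∎

### The emitter

Shrink $Y$ so that the Gram matrix of the functions $s\mapsto e^{-iE_js}g_j(s,y)$, taken with a fixed nonzero weight in $C_c^\infty((0,1);[0,1])$, is invertible for $y\in Y$. Choose real normalized $h_j\in C_c^\infty(Y)$ with disjoint supports. Inverting the Gram matrix gives $w\in C_c^\infty((0,1)\times Y)$ with
$$\int e^{-iE_js}\,\bar wg_j\,ds=h_j(y),\qquad j=1,\dots,m.\tag{5.2}$$

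Define
$$q_j^+=-i\int_{-\infty}^se^{iE_j(s-s')}(\bar wg_j)(s',y)\,ds',\qquad q_j^-=-i\int_s^\infty e^{-iE_j(s-s')}(wg_j)(s',y)\,ds'.$$
Then
$$(P-E_j)q_j^+=-\bar wg_j,\qquad(-P-E_j)q_j^-=-wg_j .$$
Moreover $q_j^+=-ie^{iE_js}h_j$ for $s\ge1$, and $q_j^-=-ie^{-iE_js}h_j$ for $s\le0$.

Put $\mu_j=\langle g_j,wq_j^++\bar wq_j^-\rangle$. Symmetrizing the double integrals and using (5.2), we find that each of the two terms has imaginary part $-\frac12\|h_j\|^2$. Thus $\operatorname{Im}\mu_j=-1$.

Since $E_j$ is simple and the right side below is orthogonal to $\phi_j$, there is $\phi_j'\in D(H_\Omega)$ with
$$(H_\Omega-E_j)\phi_j'=\mu_j\phi_j-1_\Omega|p|(wq_j^++\bar wq_j^-).\tag{5.3}$$

### Proof of Proposition 5.1

Let $f_0(u)=e^uF(u<0)$. For $u>0$,
$$|\Pi_+f_0(u)|=\frac1{2\pi}\int_0^\infty\frac{e^{-v}}{u+v}\,dv .$$
Therefore
$$\|\Pi_+f_0\|_{L^2(0,\infty)}^2=\frac1{4\pi^2}\int_0^\infty\frac{\log z}{z^2-1}\,dz=\frac1{16}.$$

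Fix $\eta>0$. Choose $T_1$ and $f\in C_c^\infty((-T_1,0))$ with $\|f-f_0\|<\eta$; then $e^{-T_1}<2\eta$. Choose $\delta$ small and $\lambda$ large, so that
$$\|f_\lambda\|_{L^2(\delta,\infty)}>\tfrac14-2\eta .\tag{5.4}$$
Take $\beta_0,a_0,b_0,T_2$ from Lemma 5.3. A large $L>T_1+1$ will be fixed below, independently of $r$. Put $T=L+T_2$.

In the radial part of $\mathcal T$, a function $v(s)h_j(y)$ has the form $|x|^{-(n-1)/2}v(s)\tilde h_j(\hat x)$. The $\tilde h_j$ are smooth and normalized, with disjoint supports. Choose smooth $\Theta_j:S^{n-1}\to[0,1]$, equal to $1$ on $\operatorname{supp}\tilde h_j$, with disjoint supports inside the set of directions of the rays. Put $k_j=E_j+\operatorname{Re}\mu_j/r$ and
$$\beta=r^{-1/2}w+\sum_je^{-ik_js}\,\Theta_j(\hat x)\,\beta_0(|x|/r-L).$$
We follow each $\phi_j$ through three time intervals, all with this same $\beta$.

**Step 1: $0\le t\le T_1r$.** We use an ansatz of Weisskopf–Wigner type [WW]. Let $c_j(t)$ be smooth, equal to $e^{-i\mu_jt/r}$ for $t\ge-1$, zero for $t\le-2$, and bounded uniformly in $r$ in between. Set
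$$\phi=e^{-iE_jt}c_j(t)(\phi_j+\phi_j'/r),$$
$$a=r^{-1/2}e^{-iE_jt}c_j(t-s)q_j^+,\qquad b=r^{-1/2}e^{-iE_jt}c_j(t+s)q_j^- .$$
For large $r$, the supports of $a$ and $b$ miss the second term of $\beta$.

On $\operatorname{supp}w$ we have $c_j(t\mp s)=c_j(t)+O(1/r)$ and $G=e^{-iE_jt}c_j(t)g_j+O(1/r)$. On the support of the second term of $\beta$ we have $|G|\le C|x|^{-n-1}$, which contributes $O(r^{-n/2-1})$ in $L^2$.

The equations for $q_j^\pm$ now give $\|R_\pm\|=O(r^{-3/2})$, and (5.3) gives $\|R_0\|=O(r^{-2})$. So the defect is $O(r^{-1/2})$.

At $t=0$ the triple is $(\phi_j,0,0)+O(r^{-1/2})$. At $t=T_1r$ it is within $C\eta+o(1)$ of $(0,a^{\rm fr},b^{\rm fr})$, where
$$a^{\rm fr}=-ir^{-1/2}e^{ik_j(s-t)}f\Big(\frac{s-t}r\Big)h_j,\qquad b^{\rm fr}=-ir^{-1/2}e^{-ik_j(s+t)}f\Big(-\frac{s+t}r\Big)h_j .$$

**Step 2: $T_1r\le t\le Lr$.** For large $r$, the supports of $a^{\rm fr}$ and $b^{\rm fr}$ miss that of $\beta$. Hence $(0,a^{\rm fr},b^{\rm fr})$ has zero defect.

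**Step 3: $Lr\le t\le Tr$.** Let $\mathcal D_rv=r^{-n/2}v(x/r)$ and $t'=t/r-L$. Define $J_L$ with $h=\tilde h_j$. Take $\phi=0$ and
$$a=-ie^{ik_j(s-t)}\mathcal D_rJ_La_0(t'),\qquad b=b^{\rm fr}-ie^{-ik_j(s+t)}\mathcal D_rJ_Lb_0(t').$$
At $t=Lr$ this agrees with Step 2 up to $C\eta+O(1/r)$.

The spatial phases cancel in $\beta a$ and in $\bar\beta b$. Also $PJ_L=J_LD$ in the radial region. By Lemma 5.4,
$$G=-ie^{-ik_jt}r^{-1}\mathcal D_r\big(J_LG_0+o_L(1)\big).$$
Here $G_0$ is the one-dimensional $G$, and $o_L(1)\to0$ in $L^2$ as $L\to\infty$, uniformly in $t'$ and $r$.

The term $r^{-1/2}w$ of $\beta$ contributes $O(r^{-3/2})$ to $\|R_\pm\|$, and $\|R_0\|=O(r^{-n/2-1})$. The defect is therefore at most
$$\eta+o_L(1)+O(r^{-1/2}).$$
Fix $L$ so that $o_L(1)<\eta$ for all $j$.

**Conclusion.** Take $r$ large. Choose $\mathcal B$ containing all the supports above, and then take $K$ large. Apply Lemma 5.2 on the three intervals. Since $|B|=1$, we obtain, with an absolute constant $C$,
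$$\Big\|e^{-iTrH_O}\phi_j+iBe^{ik_j(s-Tr)}\mathcal D_rJ_L\big(f_\lambda(\cdot-T_2)\big)-\bar Bb^{\rm fr}(Tr)\Big\|\le C\eta .$$
The function $b^{\rm fr}(Tr)$ is supported in $|x|\le Tr+O(1)$. The middle terms have disjoint supports for different $j$. Each has norm $\|f_\lambda\|_{L^2(\delta,\infty)}$ on $|x|>(T+\delta)r$.

By (5.4), for $\psi\in\operatorname{span}(\phi_j)$,
$$\|F(|x|>(T+\delta)r)e^{-iTrH_O}\psi\|\ge\big(\tfrac14-2\eta-C\sqrt m\,\eta\big)\|\psi\| .$$
Since $\eta$ was arbitrary, the proposition follows. ∎
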